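\documentclass[aps,onecolumn,prx,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{Optimal Coherent Time and Total Time in Berry Phase Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reading a Berry phase from adiabatic evolution forces a compromise between accuracy and coherent evolution time. A recent error-cancellation scheme reaches accuracy $\eps$ with $O(\eps^{-2})$ samples and coherent time $O(\eps^{-1/(2r+2)})$ for fixed $r$. We determine the optimal evolution times up to constant factors. Let $\Delta$ be the gap of a Lipschitz loop $H(s)$ and let $\Lambda=\max_s\|\dot H\|/\Delta$. Coherent time $O\bigl((\Lambda+\log(1/\eps))/\Delta\bigr)$ suffices with $O(\eps^{-2}+\Lambda^3\eps^{-1})$ samples, and no algorithm with polynomially many samples can do better. A second algorithm has total evolution time $O(\Lambda/(\Delta\eps))$, with no logarithmic factor, and this is also optimal. Both algorithms replace slow driving by the scattering of a clock particle whose zero-energy transmission is exactly parallel transport. The bounds are nonasymptotic. They need no knowledge of the ground energy and no access to $\dot H$, and they tolerate any fixed guiding-state infidelity below one.
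\end{abstract}
\maketitle

\section{Introduction}

The Berry phase is the holonomy of an eigenstate carried around a closed path of Hamiltonians~\cite{Berry,Simon}. It determines the polarization of insulators and is a building block of topological invariants~\cite{Zak,KSV}. Given a guiding state, estimating it is BQP-complete~\cite{HSK}, even for two-local Hamiltonians~\cite{Waite}. How much coherent evolution does the task actually need?

The usual algorithms read the phase from adiabatic evolution~\cite{Murta,HSK}, whose phase error falls only as the inverse runtime. Kiumi~\cite{Kiumi} showed that this error can be cancelled to any fixed order by combining evolutions under $\pm H$, Richardson extrapolation, and random runtimes. With $r$ extrapolation levels, accuracy $\eps$ then takes $O(\eps^{-2})$ samples of coherent time $O(\eps^{-1/(2r+2)})$. The result is asymptotic, its constant depends on the loop in an unspecified way, and it requires a sufficiently accurate guiding state. That work leaves open both finite-runtime guarantees and an algorithm whose total cost is optimal in the gap and the accuracy together.

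Other known methods carry multiplicative logarithms. Quasi-adiabatic continuation~\cite{HW} transports a ground state with polylogarithmic overhead when $\dot H$ is accessible~\cite{WanKim}; followed by a phase measurement, it is the natural digital baseline. Eigenpath traversal, which disregards the phase, is nearly linear in the path length~\cite{BKS,BS}. For the Chern number, Imamura \emph{et al.}~\cite{Chern} obtained bounds on the evolution time that match up to polylogarithmic factors. To our knowledge, no matching bounds were known for the Berry phase.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lccc}
\hline\hline
\textbf{Method} & \textbf{Coherent time} & \textbf{Runs or total time} & \textbf{Reference}\\
\hline
Adiabatic error cancellation & $O_H(\eps^{-1/(2r+2)})$ & $N=O(\eps^{-2})$ & \cite{Kiumi}\\
Quasi-adiabatic, Hadamard test & $\frac{\Lambda}{\Delta}\,\mathrm{polylog}\frac\Lambda\eps$ & $N=O(\eps^{-2})$ & based on \cite{WanKim}\\
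Polygon and clock momentum & $O\bigl(\frac{\Lambda+\log(1/\eps)}{\Delta}\bigr)$ & $N=O(\eps^{-2}+\Lambda^3\eps^{-1})$ & Theorem~\ref{thm:depth}\\
Lower bound & $\Omega\bigl(\frac{\Lambda+\log(1/\eps)}{\Delta}\bigr)$ & any $N=\mathrm{poly}(\Lambda/\eps)$ & Theorem~\ref{thm:lowdepth}\\
\hline
Quasi-adiabatic, phase estimation & unrestricted & $T=\frac{\Lambda}{\Delta\eps}\,\mathrm{polylog}\frac\Lambda\eps$ & based on \cite{WanKim}\\
Coherent $\pm H$ cancellation & unrestricted & $T=O\bigl(\frac{L}{\Delta\eps}\bigr)$ & Theorem~\ref{thm:total}\\
Lower bound & unrestricted & $T=\Omega\bigl(\frac{L}{\Delta\eps}\bigr)$ & Theorem~\ref{thm:lowtotal}\\
\hline\hline
\end{tabular}
\caption{Cost of estimating the Berry phase to accuracy $\eps$. The parameters $\Delta$, $\Lambda$ and $L$ are defined in Sec.~\ref{sec:setting}; one may always take $L=\Lambda$. $O_H$ hides a loop-dependent constant. The quasi-adiabatic rows assume access to $\dot H$.}
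\label{tab}
\end{table}

In this work we find the optimal coherent time and the optimal total time (Table~\ref{tab}). For a fixed loop, the coherent time of Ref.~\cite{Kiumi} drops from a power of $1/\eps$ to $\log(1/\eps)$ at the same $O(\eps^{-2})$ sample complexity. The logarithm is added to the cost of traversing the loop and does not multiply it. The total-time bound answers the question left open in Ref.~\cite{Kiumi}. As in that work, we count Hamiltonian evolution time. Our circuits use clock registers and are more elaborate than its Hadamard tests, and we do not bound their gate counts.

Several ingredients have clear precedents. Computing by zero-energy scattering goes back to Ref.~\cite{FGG}. Our scattering states are continuous-time analogues of the catalysts of transducers~\cite{BJY}, which have given an additive precision cost in time-dependent Hamiltonian simulation~\cite{CGWZ} and optimal ground-state preparation~\cite{JSWW,CGWZ2}. We also use the Wannier-center formula for the Berry phase~\cite{Zak,KSV} and the mean-estimation unitary of Kothari and O'Donnell~\cite{KO}. What we add is the exact realization of parallel transport by scattering, a way to correct a coarse polygon without lengthening the runs, and the matching lower bounds.

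Section~\ref{sec:transport} sets up the model and constructs parallel transport. Section~\ref{sec:cancel} removes the errors due to the dynamical phase, the polygon, and the guiding state. Section~\ref{sec:alg} gives the algorithms, Sec.~\ref{sec:lower} the lower bounds, and Sec.~\ref{sec:concl} the open questions. The longer proofs are in the appendices.

\section{Parallel Transport by Scattering}\label{sec:transport}

\subsection{The loop and the access model}\label{sec:setting}

Let $H(s)$, $s\in[0,1]$, be a Lipschitz family of Hermitian matrices with $H(0)=H(1)$. Its ground state $\psi(s)$ is nondegenerate, with energy $E(s)$ and projector $P(s)$, and the gap is at least a known $\Delta>0$. Excited levels may cross. In the gauge $\braket{\psi|\dot\psi}=0$, the Berry phase is defined by $\psi(1)=e^{i\theta_B}\psi(0)$. We assume known bounds
\[
\Lambda\ge\max\Bigl\{2,\frac{\dot H_{\max}}{\Delta}\Bigr\},\qquad
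L^2\ge\max\Bigl\{1,\int_0^1\|\dot\psi\|^2ds\Bigr\},
\]
where $\dot H_{\max}$ is the Lipschitz constant in operator norm. Let $G$ be the inverse of $H-E$ on the excited space, extended by zero. Since $\dot\psi=-G\dot H\psi$, the choice $L=\Lambda$ is always valid.

For a $C^2$ loop one may also take $L^2=\max\{1,\ddot H_{\max}/\Delta\}$, by the argument of Ref.~\cite{CXS}. Indeed, integrate $\ddot E=\braket{\psi|\ddot H|\psi}-2\braket{\dot\psi|(H-E)|\dot\psi}$ and use $|\dot E(1)-\dot E(0)|\le\|\dot H(1)-\dot H(0)\|\le\ddot H_{\max}$.

A \emph{query} applies $\exp[-iB\otimes H(\sigma)]$ to a system register and costs time $\|B\|$. Here $B$ and $\sigma$ are commuting ancilla observables. A query is thus evolution under $\pm H(s)$, with the duration and the position $s$ held in quantum registers. Operations that do not depend on $H$ are free.

An operator has \emph{weight} at most $w$ if it equals an $H$-independent self-adjoint operator plus a finite sum $\sum_iB_i\otimes H(\sigma_i)$ with $\sum_i\|B_i\|\le w$. By the Trotter formula, evolving under it for time $t$ costs $wt$, to any accuracy. A finite direct sum of operators of weight at most $w$ has weight at most $w$: split the terms until all summands have the same list of norms, then merge corresponding terms. We use continuous ancillas for convenience. Discretizing them leaves the cost unchanged.\footnote{Given any bound on $\|H\|$, the loops of a given dimension form a compact set, and the output of a circuit is Lipschitz in $H$ with constant equal to its cost. These strong limits are therefore uniform in $H$.}

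An algorithm is a sequence of \emph{runs} between which only classical information survives. We write $N$ for the number of runs, $\tau$ for the largest cost of a run (the coherent time), and $T$ for the total cost. All three are worst-case bounds. A run may use copies of a guiding state whose infidelity with $\psi(0)$ is at most a fixed $p_*<1$. The goal is to output $\theta_B$ modulo $2\pi$ within $\eps\le1/2$, with probability at least $2/3$. The constants in our upper bounds depend only on $p_*$.

\subsection{Eliminating a gapped resonator}

Let a clock particle move along a line at unit speed, with internal space $\mathcal V$. At each $x\in[0,\ell]$ it can enter a resonator with space $\mathcal W$. The Hamiltonian on $L^2(\mathbb R;\mathcal V)\oplus L^2([0,\ell];\mathcal W)$ is
\begin{equation}\label{eq:D}
\D=\begin{pmatrix}-i\partial_x+a(x)&b(x)^\dagger\\ b(x)&\Gamma(x)\end{pmatrix}.
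\end{equation}
The coefficients are bounded and measurable, $a$ and $\Gamma$ are Hermitian, and $a=b=0$ outside $[0,\ell]$. At zero energy, eliminating the resonator gives the effective Hamiltonian $a-b^\dagger\Gamma^{-1}b$ exactly. This zero-energy response can be extracted quickly.

\begin{lemma}[Zero-energy response]\label{lem:response}
Suppose $\|b(x)\|\le g$ and $\|\Gamma(x)^{-1}\|\le1/g$ on $[0,\ell]$. Then
\[
U=\mathcal T\exp\Bigl[-i\int_0^\ell\bigl(a-b^\dagger\Gamma^{-1}b\bigr)dx\Bigr]
\]
can be implemented on $\mathcal V$ to norm error $\delta\le1/2$, including its phase, by evolving under $\pm\D$ for time $O(\ell+g^{-1}\log(1/\delta))$. All other operations depend only on $\ell$, $g$ and $\delta$.
\end{lemma}

The proof is in Appendix~\ref{app:transport}.

\subsection{Transport with an additive precision cost}

Call a Lipschitz path $h(s)$, $s\in[0,1]$, \emph{admissible of size} $w\ge1$ if the following hold.
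\begin{enumerate}
\item[(i)] For a known piecewise constant $\mu(s)$, the lowest eigenvalue of $h(s)$ is within $\Delta/4$ of $\mu(s)$, and all others are at least $\mu(s)+3\Delta/4$.
\item[(ii)] $\|\dot h\|\le w\Delta$. As operators controlled by $s$, $h$ has weight at most $2$ and $\dot h$ has weight at most $w$.
\end{enumerate}
The path may depend on a further ancilla, in which case the weights refer to control by both registers. Let $P_h$ be the ground projector of $h$. \emph{Transport} along $h$ is Kato's unitary $\mathcal T\exp\int_0^1[\dot P_h,P_h]\,ds$~\cite{Kato}, which moves the ground state in the parallel gauge.

\begin{proposition}[Additive composition]\label{prop:compose}
Consider a product of transports along admissible paths, reflections $1-2P_h$ for constant admissible $h$, and $H$-independent unitaries. Any factor may be controlled by ancillas. Let $w_{\rm tot}$ be the sum of the sizes, with each factor of the last two kinds counted as one. The product can be implemented to error $\delta$ at cost
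\[
O\Bigl(\frac{w_{\rm tot}+\log(1/\delta)}{\Delta}\Bigr).
\]
\end{proposition}

The proof, in Appendix~\ref{app:transport}, writes $P_h$ and $[\dot P_h,P_h]$ as multiples of $b^\dagger\Gamma^{-1}b$ with $\Gamma$ affine in $H$. All factors are placed along one line, so the logarithm is paid once.

\section{Error Cancellation}\label{sec:cancel}

\subsection{Coherent forward--reverse cancellation}

Reference~\cite{Kiumi} combines separate experiments under $H$ and $-H$. We apply the two signs simultaneously to different copies of the system. For $\nu\in\{2,3\}$ copies, set
\[
K(s)=H^{(1)}(s)-\frac1{\nu-1}\sum_{i=2}^\nu H^{(i)}(s).
\]
This operator annihilates $\psi(s)^{\otimes\nu}$ whatever the ground energy is. We use it as the coupling $b$ in Eq.~\eqref{eq:D}, with $a=\Gamma=0$. The resulting zero-energy state resembles a dark-state polariton~\cite{FL}.

\begin{proposition}[Cancellation to all orders]\label{prop:dark}
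For every integer $k\ge1$ and every $t>0$, there is an operation of cost $t$ that maps $\psi(0)^{\otimes\nu}$ to $e^{i\nu k\theta_B}\psi(0)^{\otimes\nu}$ with norm error at most $54\,kL/(\Delta t)$.
\end{proposition}

The proof is in Appendix~\ref{app:dark}. Ordinary adiabatic evolution over $k$ turns in time $t$ has a leading phase error as large as $k^2L^2/(\Delta t)$~\cite{Kiumi}. Here the entire error is linear in $kL$.

\subsection{Cancellation of the polygon error}\label{sec:polygon}

Proposition~\ref{prop:compose} need not apply to $H$ itself, because $\dot H$ may not be available. It does apply to an inscribed polygon. Let $M$ be the smallest odd integer with $M\ge8\Lambda$, and put $s_j=j/M$. Suppose that $E(s_j)$ is known within $\Delta/8$.

Any convex combination of the $H(s)$ with $s\in[s_j,s_{j+1}]$ is within $\Delta/8$ of $H(s_j)$. It therefore satisfies (i) by Weyl's inequality. In particular, the chord from $H(s_j)$ to $H(s_{j+1})$ is admissible of size $2$. Let $\bar\theta$ be the Berry phase of the polygon formed by these chords.

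The difference $\theta_B-\bar\theta$ is not small, so we measure it. Let $h_j(u)$, $u\in[0,1]$, be the closed loop that equals $H(s_j+2u/M)$ for $u\le1/2$ and then returns linearly along the chord. Let $V_j$ be transport along the straight line from $H(s_j)$ to $h_j(u)$, controlled by a register holding $u$. This path also has size $2$. Define
\[
\Omega_j=V_j\Bigl(\int_0^1\ket u\,du\otimes\psi(s_j)\Bigr),\qquad n=\frac{i}{2\pi}\partial_u .
\]
With periodic boundary conditions, the momentum $n$ has integer spectrum.

\begin{lemma}[Polygon error as a mean momentum]\label{lem:momentum}
We have $\braket{\Omega_j|n^2|\Omega_j}\le1$ and
\[
\theta_B=\bar\theta+2\pi\sum_{j=0}^{M-1}\braket{\Omega_j|n|\Omega_j}\pmod{2\pi}.
\]
\end{lemma}

The reflection about $\Omega_j$ is $V_j\bigl(1-2\ket{n=0}\!\bra{n=0}\otimes P(s_j)\bigr)V_j^\dagger$. It has size $O(1)$, although preparing $\Omega_j$ from $\psi(0)$ has size $O(M)$. A run can therefore afford $M$ such reflections. We spend them on reducing the variance. The bias must also be small, since it adds up over $j$.

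\begin{proposition}[Mean estimation with small bias]\label{prop:mean}
Let $\braket{\Omega|n^2|\Omega}\le1$, let $q\ge3$ be odd, and let $S\ge1$ be an integer. There is a procedure with $O(S)$ runs in expectation, each using one copy of $\Omega$ and $O(q)$ controlled reflections about it and free unitaries, whose output is $\braket{\Omega|n|\Omega}+\xi+\xi'$ with
\[
\E\xi=0,\qquad \E\xi^2=O\Bigl(\frac1{q^2S}\Bigr),\qquad \E|\xi'|=O\Bigl(\frac qS\Bigr).
\]
\end{proposition}

Both statements are proved in Appendix~\ref{app:polygon}.

\subsection{Imperfect initial state and unknown ground energy}

The remaining inputs come from standard energy measurements.

\begin{lemma}[Calibration]\label{lem:calib}
Each of the following succeeds with probability at least $0.99$.
\begin{enumerate}
\item[(a)] After $O(1)$ runs of cost $O(1/\Delta)$, one can prepare $\psi(0)$ from a guiding state to any trace distance $\delta\le1/2$ at cost $O(\Delta^{-1}\log(1/\delta))$. Success is heralded and has probability $\Omega(1)$.
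\item[(b)] A further $O(\log\Lambda)$ runs of cost $O(\Lambda/\Delta)$ give a piecewise constant $\mu$ with $|\mu(s)-E(s)|\le\Delta/8$ for all $s$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:calib}.

\section{Berry Phase Estimation Algorithms}\label{sec:alg}

A run whose herald fails is repeated. We abort if the number of runs or the total cost exceeds a large constant times its expected value. By Markov's inequality, this adds an arbitrarily small constant to the failure probability.

\subsection{Minimal coherent time}

\begin{theorem}[Logarithmic coherent time]\label{thm:depth}
In the setting of Sec.~\ref{sec:setting}, $\theta_B$ can be estimated with
\[
\tau=O\Bigl(\frac{\Lambda+\log(1/\eps)}{\Delta}\Bigr),\qquad
N=O\Bigl(\frac1{\eps^2}+\frac{\Lambda^3}{\eps}\Bigr).
\]
For $\eps\le\Lambda^{-3}$, this is $O(\eps^{-2})$ runs with a loop-independent constant.
\end{theorem}

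\noindent\textbf{Step 1: Calibration.} Apply Lemma~\ref{lem:calib}. Every later run starts with the heralded preparation of $\psi(0)$.

\medskip
\noindent\textbf{Step 2: Polygon phase.} Apply $O(\eps^{-2})$ Hadamard tests to the transport around the polygon. This gives $\bar\theta$ modulo $2\pi$ within $\eps/2$, with probability at least $0.99$.

\medskip
\noindent\textbf{Step 3: Clock momenta.} For each $j$, apply Proposition~\ref{prop:mean} to $\Omega_j$ with
\[
q=M,\qquad S=\Bigl\lceil C\Bigl(\frac1{M\eps^2}+\frac{M^2}{\eps}\Bigr)\Bigr\rceil ,
\]
where $C$ is a large constant. Prepare $\Omega_j$ by transport along the first $j$ chords, followed by $V_j$.

\medskip
\noindent\textbf{Step 4: Output.} Add $2\pi$ times the sum of the $M$ outputs of Step 3 to the result of Step 2.

\medskip
\noindent\textbf{Error and cost.} First take all operations to be exact. By Lemma~\ref{lem:momentum}, Step 3 contributes the error $2\pi\sum_j(\xi_j+\xi_j')$. The $\xi_j$ are independent, so
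\[
\E\Bigl(\sum_j\xi_j\Bigr)^2=O\Bigl(\frac1{MS}\Bigr)=O\Bigl(\frac{\eps^2}C\Bigr),\qquad
\E\sum_j|\xi_j'|=O\Bigl(\frac{M^2}S\Bigr)=O\Bigl(\frac\eps C\Bigr).
\]
By the Chebyshev and Markov inequalities, this error is below $\eps/2$ with probability at least $0.99$ for large $C$. The number of runs is $N=O(\log\Lambda+\eps^{-2}+MS)$, as claimed.

With its measurements deferred to the end, each run in Steps 2 and 3 applies to $\psi(0)$ a product of total size $O(M)$. Implement the preparation and the product to error $\delta=1/(200N)$. This changes the joint law of all outcomes by at most $0.01$ in total variation. By Proposition~\ref{prop:compose} and Lemma~\ref{lem:calib}, a run costs $O((M+\log N)/\Delta)$. Since $\log N=O(\log\Lambda+\log(1/\eps))$, Theorem~\ref{thm:depth} follows.\hfill$\square$

\subsection{Minimal total time}

\begin{theorem}[Heisenberg-limited total time]\label{thm:total}
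In the setting of Sec.~\ref{sec:setting}, $\theta_B$ can be estimated with $T=O(L/(\Delta\eps))$.
\end{theorem}

For small gaps, this is $O(\dot H_{\max}\Delta^{-2}\eps^{-1})$ for Lipschitz loops and $O(\ddot H_{\max}^{1/2}\Delta^{-3/2}\eps^{-1})$ for $C^2$ loops.

\begin{proof}
We use robust phase estimation~\cite{Higgins,KLY}, with $j_*=\lceil\log_2(\pi/(3\eps))\rceil$. For $0\le j\le j_*$ and $\nu=2,3$, apply Hadamard tests to the operation of Proposition~\ref{prop:dark} with $k=2^j$ and a small constant error. Lemma~\ref{lem:calib}(a) supplies the ground states to constant accuracy, so a test costs $O(2^jL/\Delta)$.

By Hoeffding's inequality, $O(j_*-j+1)$ tests give both $2k\theta_B$ and $3k\theta_B$ modulo $2\pi$ within $\pi/8$, except with probability $2^{j-j_*}/100$. The difference $\phi_j$ of the two estimates is then within $\pi/4$ of $2^j\theta_B$ modulo $2\pi$. No ambiguity modulo $\pi$ arises.

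Set $\hat\theta_0=\phi_0$, and let $\hat\theta_j$ be the solution of $2^j\hat\theta_j=\phi_j\pmod{2\pi}$ nearest to $\hat\theta_{j-1}$. We claim that $\hat\theta_j$ has error less than $\pi/(3\cdot2^j)$. One solution is that close to $\theta_B$. By induction, its distance to $\hat\theta_{j-1}$ is less than $\pi/2^j$, half the spacing of the solutions, so it is the one chosen. Hence $\hat\theta_{j_*}$ has error at most $\eps$. The total cost is $O\bigl(\sum_j(j_*-j+1)2^jL/\Delta\bigr)=O(L/(\Delta\eps))$.
\end{proof}

\subsection{Intermediate coherent times}

For many loops, $\dot H$ is a linear combination of values of $H$. If $H$ is a trigonometric polynomial of degree $d$ in $2\pi s$, Riesz's interpolation formula~\cite{Riesz} gives $\dot H(s)=\sum_{i=1}^{2d}c_iH(s+\sigma_i)$ with $\sum_i|c_i|=2\pi d$. This covers rotating fields and twisted boundary conditions. For such loops no polygon is needed, and the term $\Lambda^3/\eps$ disappears.

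\begin{theorem}[Trade-off]\label{thm:tradeoff}
Suppose that $\dot H$ has weight at most $\Lambda$. There is a constant $C$ such that, for every $\tau\ge C(\Lambda+\log(1/\eps))/\Delta$, one can estimate $\theta_B$ with coherent time $\tau$ and, after the calibration of Lemma~\ref{lem:calib}, total time
\[
T=O\Bigl(\frac{\Lambda}{\Delta\eps}+\frac{\Lambda^2}{\Delta^2\eps^2\tau}\Bigr).
\]
\end{theorem}

\begin{proof}
Now $H$ is admissible of size $\Lambda$. Let $k$ be the largest power of two not exceeding $\min\{1/\eps,c\Delta\tau/\Lambda\}$, for a small constant $c$ and $C\ge1/c$. Run the preceding phase estimation on a single copy, using Proposition~\ref{prop:compose}, up to $k$ turns. This locates $\theta_B$ within $\pi/(3k)$ at total cost $O(k\Lambda/\Delta)$.

Next perform $O((k\eps)^{-2})$ Hadamard tests of $k$ turns, with error a small multiple of $k\eps$. These give $k\theta_B$ within $k\eps<\pi/3$, and the nearest solution is within $\eps$ of $\theta_B$. Each test costs $O\bigl((k\Lambda+\log(1/(k\eps)))/\Delta\bigr)$, which is at most $\tau$ for suitable $c$ and $C$. If $k>1/(2\eps)$, the total is $O(\Lambda/(\Delta\eps))$. Otherwise $k\ge c\Delta\tau/(2\Lambda)$, and the total $O(\tau/(k\eps)^2)$ is the second term.
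\end{proof}

\section{Lower Bounds}\label{sec:lower}

Take $\Lambda\ge64$ and $L=\Lambda$. Both bounds below hold even if exact copies of $\psi(0)$ are free and $\dot H$ has weight at most $\Lambda$. They are proved in Appendix~\ref{app:lower}.

\begin{theorem}[Total time]\label{thm:lowtotal}
Let $d=\lfloor\Lambda/(2\pi)\rfloor$. Every algorithm satisfies
\[
\tau T\ge\frac{4d^2}{81\,\Delta^2\eps^2},\qquad T\ge\frac{2d}{9\,\Delta\eps}.
\]
This holds already for smooth single-spin loops with $\ddot H_{\max}\le\Lambda^2\Delta$.
\end{theorem}

Theorems~\ref{thm:total} and~\ref{thm:tradeoff} are therefore optimal in the worst case, as are both gap dependences listed after Theorem~\ref{thm:total}. The proof is a standard metrological one, as in the $\Omega(1/(\Delta\eps))$ bound for ground-state observables~\cite{ChenKing}. It does not exclude very short runs repeated many times. The next bound does.

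\begin{theorem}[Coherent time]\label{thm:lowdepth}
Consider an algorithm whose bounds $N$ and $\tau$ do not depend on the dimension of the system. Suppose that its classical record, including random bits, has length sublinear in that dimension. Then
\[
N\ge\frac16\Bigl(\frac{r}{8e\Delta\tau}\Bigr)^r,\qquad
r=\max\bigl\{\lfloor\Lambda/8\rfloor,\ \lfloor\log_8(1/\eps)\rfloor-2\bigr\}.
\]
In particular, $N\le(\Lambda/\eps)^{O(1)}$ forces $\tau=\Omega\bigl((\Lambda+\log(1/\eps))/\Delta\bigr)$.
\end{theorem}

The condition on the record is met by any algorithm that stores polynomially many bits in the number of qubits. Both terms of the coherent time in Theorem~\ref{thm:depth} are thus necessary.

\section{Conclusion and Outlook}\label{sec:concl}

\paragraph{\textbf{Summary of Results}}
At polynomial sample cost, Berry phase estimation needs coherent time $\Theta\bigl((\Lambda+\log(1/\eps))/\Delta\bigr)$. With unrestricted coherence, it needs total time $\Theta(L/(\Delta\eps))$. When $\dot H$ has weight at most $\Lambda$, the trade-off between the two regimes is also tight, apart from a calibration whose cost is independent of $\eps$.

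\paragraph{\textbf{Non-Abelian Holonomies}}
The proof of Proposition~\ref{prop:compose} does not use that $P_h$ has rank one. It therefore also implements the Wilczek--Zee holonomy~\cite{WZ} of a band lying within $\Delta/4$ of $\mu$, at the same cost.

\paragraph{\textbf{Remaining Questions}}
We do not know whether the term $\Lambda^3/\eps$ in Theorem~\ref{thm:depth} can be removed for all Lipschitz loops. Our optimality statements concern evolution time and worst-case loops. The constants are not optimized, and an efficient compilation into gates remains to be given. At modest accuracy, the simpler circuits of Ref.~\cite{Kiumi} may well be preferable.

\appendix

\section{Scattering and parallel transport}\label{app:transport}

\begin{proof}[Proof of Lemma~\ref{lem:response}]
\emph{Transmission.} Let $(\varphi,\chi)$ solve $\D(\varphi,\chi)=\lambda(\varphi,\chi)$ on $[0,\ell]$. Then $\chi=-(\Gamma-\lambda)^{-1}b\varphi$, so $\varphi(\ell)=F(\lambda)\varphi(0)$ with
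\[
F(\lambda)=\mathcal T\exp\Bigl[i\int_0^\ell A_\lambda\,dx\Bigr],\qquad
A_\lambda=\lambda-a+b^\dagger(\Gamma-\lambda)^{-1}b .
\]
The function $F$ is analytic on the union of the upper half-plane and the disk $|\lambda|<g$, and $F(0)=U$. We have $\partial_x\|\varphi\|^2=-2\braket{\varphi|\operatorname{Im}A_\lambda|\varphi}$ and $\operatorname{Im}A_\lambda=(\operatorname{Im}\lambda)(1+b^\dagger|\Gamma-\lambda|^{-2}b)$. Hence
\begin{equation}\label{eq:Fbound}
\|F(\lambda)\|\le1\quad(\operatorname{Im}\lambda>0),\qquad
\|F(\lambda)\|\le e^{5\ell|\operatorname{Im}\lambda|}\quad(|\lambda|\le g/2).
\end{equation}

\emph{Input.} Fix an integer $r\ge1$ and put $t_*=10\ell+16r/g$. Start with an empty resonator, internal state $\xi$, and a clock wave function equal to $t_*^{-1/2}$ on $[-t_*,0]$. Outside $[0,\ell]$ the motion is a translation, so $\varphi(x,t)=y(t-x+\ell)$ for $x>\ell$, with $y$ square integrable and zero at negative times. For $\operatorname{Im}\lambda>0$, the Laplace transform $\int_0^\infty e^{i\lambda t}(\varphi,\chi)\,dt$ solves the stationary equation on $x>0$. Comparing its values at $0$ and $\ell$ gives
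\[
\int_0^\infty e^{i\lambda t}y(t)\,dt=t_*^{-1/2}\,\frac{e^{i\lambda t_*}-1}{i\lambda}\,F(\lambda)\xi .
\]

\emph{Output.} Let $p$ be the probability density of $5\ell+t_0+t_1+\dots+t_r$. The $t_i$ are independent, $t_0$ is uniform on $[0,t_*/2]$, and the others are uniform on $[0,8/g]$. Then $p$ is supported in $[0,t_*]$ and $p\le2/t_*$, so $1\le t_*\|p\|_2^2\le2$. Its transform $\tilde p(\lambda)=\int p(t)e^{-i\lambda t}dt$ obeys
\begin{equation}\label{eq:pbound}
|\tilde p(\lambda)|\le e^{-5\ell|\operatorname{Im}\lambda|}\Bigl(\frac g{4|\lambda|}\Bigr)^r\qquad(\operatorname{Im}\lambda\le0).
\end{equation}
Apply Parseval's identity on the line $\operatorname{Im}\lambda=\kappa>0$. The term containing $e^{i\lambda t_*}$ is analytic and $O(|\lambda|^{-2})$ above this line, so it integrates to zero. What remains is
\[
t_*^{1/2}\int p(t)y(t)\,dt=\frac i{2\pi}\int_{\mathbb R+i\kappa}\tilde p(\lambda)F(\lambda)\xi\,\frac{d\lambda}\lambda .
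\]
Push the part of the contour inside $|\lambda|\le g/2$ onto the lower arc of that circle, and let $\kappa\to0$. The pole at zero contributes $U\xi$. By Eqs.~\eqref{eq:Fbound} and~\eqref{eq:pbound}, the arc contributes at most $2^{-r}\|\xi\|/2$, and the two rays at most $2^{-r}\|\xi\|/(\pi r)$.

At time $t_*$, the component along the normalized clock state $p(t_*+\ell-x)/\|p\|_2$ is therefore $c\,\tilde U\xi$. Here $\|\tilde U-U\|\le2^{-r}$, and $c=(t_*\|p\|_2^2)^{-1/2}\ge2^{-1/2}$ is known.

\emph{Amplification.} An ancilla rotation lowers $c$ to $1/2$. One round of oblivious amplitude amplification~\cite{BCCKS} uses the circuit twice and its inverse once, and turns a block $A$ into $3A-4AA^\dagger A$. For $A=\tilde U/2$ this is $U+O(2^{-r})$. Since $U$ is unitary, the rest of the output has norm $O(2^{-r/2})$. Take $r=O(\log(1/\delta))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compose}]
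For $\omega$ on the unit circle, put $Y_\omega=1-2\omega(h-\mu)/\Delta$. By (i), the lowest eigenvalue of $2(h-\mu)/\Delta$ has modulus at most $1/2$, and the others are at least $3/2$. Thus $\|Y_\omega^{-1}\|\le2$. The average of $(1-\omega z)^{-1}$ over $\omega$ is $1$ for $|z|<1$ and $0$ for $|z|>1$. Since $\mu$ is piecewise constant, for almost all $s$,
\[
P_h=\E_\omega Y_\omega^{-1},\qquad
\dot P_h=\E_\omega\,Y_\omega^{-1}\frac{2\omega\dot h}{\Delta}Y_\omega^{-1}.
\]
Hold $\omega$ and $\omega'$ in ancillas and define
\[
Z=\begin{pmatrix}Y_{\omega'}&0&0\\-1&Y_\omega&0\\0&-\omega\dot h/(w\Delta)&Y_\omega\end{pmatrix},\qquad
\Gamma=\Delta\begin{pmatrix}0&Z\\Z^\dagger&0\end{pmatrix}.
\]
The subdiagonal entries of $Z$ have norm at most one, so $\|Z^{-1}\|\le2+4+8$. We may take $g=\Delta/14$. By (ii), $\Gamma$ has weight at most $2\cdot2+1=5$.

Let $\iota_k$ embed $\mathcal V$ in the $k$th block, with $\omega$ and $\omega'$ in the uniform state. Forward substitution gives
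\[
\iota_1^\dagger Z^{-1}\iota_1=P_h,\qquad
\iota_3^\dagger Z^{-1}\iota_1=\frac{\dot P_hP_h}{2w}.
\]
For the column $b=\frac g{\sqrt2}\binom{\iota_1}{\iota}$ with $\iota$ an isometry, we have $\|b\|=g$ and
\[
b^\dagger\Gamma^{-1}b=\frac{g^2}{2\Delta}\bigl(\iota^\dagger Z^{-1}\iota_1+\text{h.c.}\bigr).
\]
The three kinds of factor are realized as follows.
\begin{itemize}
\item For a transport, take $a=0$ and $\iota=i\iota_3$. Then $ib^\dagger\Gamma^{-1}b=[\dot P_h,P_h]/\ell$ with $\ell=4w\Delta/g^2=784w/\Delta$. Use an interval of this length, with $s=x/\ell$.
\item For a reflection, take $a=0$ and $\iota=\iota_1$. Then $b^\dagger\Gamma^{-1}b=g^2P_h/\Delta$, and an interval of length $196\pi/\Delta$ gives $e^{i\pi P_h}=1-2P_h$.
\item For a free unitary $e^{-iA}$ with $\|A\|\le\pi$, take $a=\Delta A$, $b=0$ and $\Gamma=\Delta$ on an interval of length $1/\Delta$.
\end{itemize}
To control a factor, multiply $a$ and $b$ by the control projector. Place the intervals one after another. Their total length is $O(w_{\rm tot}/\Delta)$ and $\D$ has weight at most $5$, so Lemma~\ref{lem:response} gives the claim.
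\end{proof}

\section{Proof of the coherent cancellation}\label{app:dark}

\begin{proof}[Proof of Proposition~\ref{prop:dark}]
Extend $H$ periodically and $\psi$ in the parallel gauge to $s\in[0,k]$. Put $\Psi=\psi^{\otimes\nu}$, so that $K\Psi=0$ and $\Psi(k)=e^{i\nu k\theta_B}\Psi(0)$. Let $u_i$ be $\Psi$ with its $i$th factor replaced by $G\dot\psi$, and put $u=u_1-(\nu-1)\sum_{i\ge2}u_i$. The $u_i$ are orthogonal, and
\[
Ku=\dot\Psi,\qquad
\|u\|^2=\bigl(1+(\nu-1)^3\bigr)\|G\dot\psi\|^2\le\frac{9\|\dot\psi\|^2}{\Delta^2}.
\]
Outside $[0,k]$, continue $\Psi$ by its boundary values and set $K=0$ and $u=0$.

Let $\ell=t/4$ and $v=k/\ell$. In Eq.~\eqref{eq:D}, take $b(x)=K(vx)$ and $a=\Gamma=0$. Then $\D$ has weight at most $2$, so evolving for time $2\ell$ costs $t$. Let $f(x)=\sqrt{2/\ell}\,\sin(\pi x/\ell)$ on $[-\ell,0]$ and zero elsewhere, so that $\|f'\|_2=\pi/\ell$. Consider the trial solution
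\[
\Phi(x,t')=f(x-t')\begin{pmatrix}\Psi(vx)\\ iv\,u(vx)\end{pmatrix}.
\]
The identities $K\Psi=0$ and $Ku=\dot\Psi$ give
\[
(i\partial_{t'}-\D)\Phi=\begin{pmatrix}0\\ v f'(x-t')\,u(vx)\end{pmatrix}.
\]
By Duhamel's formula and the Cauchy--Schwarz inequality in $t'$,
\[
\bigl\|e^{-2i\ell\D}\Phi(0)-\Phi(2\ell)\bigr\|
\le\sqrt{2\ell}\,\|f'\|_2\Bigl(v^2\int_0^\ell\|u(vx)\|^2dx\Bigr)^{1/2}
\le\frac{3\sqrt2\,\pi kL}{\Delta\ell}<\frac{54\,kL}{\Delta t}.
\]
At $t'=0$ and $t'=2\ell$ the packet lies outside $(0,\ell)$. The two states are $f(x)\Psi(0)$ and $f(x-2\ell)\Psi(k)$, with no lower component. A free translation restores the clock.
\end{proof}

\section{Analysis of the polygon correction}\label{app:polygon}

\begin{proof}[Proof of Lemma~\ref{lem:momentum}]
Let $\Phi(z,u)$ be the ground state of $h_j(0)+z(h_j(u)-h_j(0))$ obtained from $\psi(s_j)$ by parallel transport in $z\in[0,1]$. It depends smoothly on $z$ and on the matrix $h_j(u)$. Hence $\phi(u)=\Phi(1,u)$ is Lipschitz, and $\Omega_j=\int\ket u\otimes\phi(u)\,du$.

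Since $\phi(0)=\phi(1)=\psi(s_j)$, the Berry phase of the loop $h_j$ is
\[
\int_0^1 i\braket{\phi|\phi'}\,du=2\pi\braket{\Omega_j|n|\Omega_j}.
\]
Transport of the ground state along the $j$th arc of $H$ differs from transport along its chord by exactly this phase. Multiplying over $j$ gives the formula for $\theta_B$.

For the second moment, note that all gaps are at least $\Delta/2$, that $\|h_j(u)-h_j(0)\|\le\Delta/8$, and that $\|h_j'\|\le\Delta/4$. Thus $\|\partial_z\Phi\|\le1/4$, and the part of $\partial_u\Phi$ orthogonal to $\Phi$ has norm at most $z/2$. From $\braket{\Phi|\partial_z\Phi}=0$ we get
\[
\bigl|\partial_z\braket{\Phi|\partial_u\Phi}\bigr|=2\bigl|\operatorname{Im}\braket{\partial_z\Phi|\partial_u\Phi}\bigr|\le z/4 .
\]
As $\partial_u\Phi=0$ at $z=0$, this gives $|\braket{\phi|\phi'}|\le1/8$. Therefore $\|\phi'\|\le5/8$, and $\braket{\Omega_j|n^2|\Omega_j}=(2\pi)^{-2}\int\|\phi'\|^2du\le1$.
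\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Write $\langle\cdot\rangle$ for expectations in $\Omega$, and let $n_c$ be $n$ clipped to $[-q,q]$.

\emph{Pilot estimate.} Measure $n_c$ on $S$ copies of $\Omega$. Let $n_0$ be the sample mean, clipped to $[-1,1]$. Put
\[
y=n_c-n_0,\qquad m=\langle y\rangle,\qquad v=(1+iy)\Omega,\qquad W=\|v\|^2=1+\langle y^2\rangle .
\]
Since $\langle n_c^2\rangle\le1$, we have $\E m^2\le1/S$ and $1\le W\le5$. Condition on $n_0$ from now on.

\emph{Preparing $v$.} Raise a flag qubit with amplitude $(1+iy)/(3q)$. The flagged component is proportional to $v$ and has norm $\sin\vartheta=\sqrt W/(3q)$. After $(q-1)/2$ rounds of amplitude amplification~\cite{BHMT}, its norm is $\sin q\vartheta$. Since $1/3\le q\vartheta\le\pi\sqrt5/6<\pi/2$, the flag heralds $v/\sqrt W$ with probability above $1/10$.

\emph{An approximate eigenvector.} Following Ref.~\cite{KO}, let
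\[
U=\bigl(2\ket\Omega\!\bra\Omega-1\bigr)\frac{1-iy}{1+iy}.
\]
Direct calculation gives $Uv=v-2im\Omega$. Summing over powers of $U$,
\[
m':=-\frac{\operatorname{Im}\braket{v|U^q|v}}{2q}=\frac mq\sum_{k=0}^{q-1}\operatorname{Re}\braket{U^{-k}v|\Omega}.
\]
Now $\operatorname{Re}\braket{v|\Omega}=1$ and $\|U^{-k}v-v\|\le2k|m|$. Hence $|m'-m|\le qm^2$.

\emph{Sampling.} Perform each of three experiments on $S$ independent copies of $v/\sqrt W$.
\begin{enumerate}
\item A Hadamard test of $U^q$ gives $X_1=\pm1$ with mean $2qm'/W$.
\item A measurement of $n$ gives $X_2=(n-n_c)/(1+y^2)$, with mean $\langle n-n_c\rangle/W$. Since $|y|\ge q-1$ whenever $n\ne n_c$, we have $\E X_2^2\le(q-1)^{-2}$.
\item A measurement of $n$ gives $X_3=1/(1+y^2)\in(0,1]$, with mean $1/W$.
\end{enumerate}
With bars denoting sample means, output $n_0+\hat Y\hat W$, where
\[
\hat Y=\frac{\bar X_1}{2q}+\bar X_2,\qquad \hat W=\frac1{\max\{\bar X_3,1/10\}}.
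\]

\emph{Error.} The variable $\hat Y$ has mean $(m'+\langle n-n_c\rangle)/W=O(1/q)$ and variance $O(1/(q^2S))$. On $[0,1]$, the function $1/\max\{z,1/10\}$ is Lipschitz, and it differs from its linearization at $1/W\ge1/5$ by $O((z-1/W)^2)$. Hence $\hat W\le10$ has mean $W+O(1/S)$ and variance $O(1/S)$.

The two variables are independent. Given $n_0$, the output therefore has variance $O(1/(q^2S))$ and mean
\[
n_0+m'+\langle n-n_c\rangle+O\Bigl(\frac1{qS}\Bigr)=\langle n\rangle+(m'-m)+O\Bigl(\frac1{qS}\Bigr).
\]
Let $\xi$ be the output minus this conditional mean, and let $\xi'$ be the conditional mean minus $\langle n\rangle$. Averaging over $n_0$ gives $\E|\xi'|\le q\,\E m^2+O(1/(qS))=O(q/S)$.
\end{proof}

\section{Calibration}\label{app:calib}

\begin{proof}[Proof of Lemma~\ref{lem:calib}]
Prepare a pointer in the state $t_0^{-1/2}\cos(\pi t/(2t_0))$ on $[-t_0,t_0]$, with $t_0=16\pi/\Delta$. Apply $e^{-it\otimes H(s)}$ and measure the pointer momentum. Up to sign, the outcome is an eigenvalue of $H(s)$ plus centered noise of standard deviation $\Delta/32$. By Chebyshev's inequality, the error is at most $\Delta/16$ with probability at least $3/4$. The measurement commutes with $H(s)$, so the median of $O(\log(1/\delta))$ repetitions has this accuracy with probability at least $1-\delta$.

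(a) Measure $H(0)$ on $O(1/(1-p_*))$ guiding states, with a small constant $\delta$. With probability at least $0.99$, the least outcome $\mu_0$ is within $\Delta/16$ of $E(0)$. To prepare $\psi(0)$, measure a guiding state and accept if the outcome is below $\mu_0+\Delta/2$. The accepted ground-state weight is at least $(1-p_*)(1-\delta)$, and the accepted excited weight is at most $\delta$. The accepted state is thus within trace distance $O(\sqrt\delta)$ of $\psi(0)$. Rescaling $\delta$ proves (a).

(b) Use the nodes $j/M_0$ with $M_0=\lceil16\Lambda\rceil$. Suppose that $\mu_j$ is within $\Delta/16$ of the ground energy at node $j$. The chord to node $j+1$ is then admissible of size $2$, with $\mu=\mu_j$. Transport along it and measure the energy to obtain $\mu_{j+1}$. With error a small multiple of $1/\Lambda$, this costs $O(\Delta^{-1}\log\Lambda)$.

Each run first moves along the chords to the last calibrated node, which costs $O(\Lambda/\Delta)$ at the same error by Proposition~\ref{prop:compose}. It then advances by $\lceil\Lambda/\log\Lambda\rceil$ nodes. Hence $O(\log\Lambda)$ runs suffice. There are $O(\Lambda)$ operations in all, so their errors add up to a small constant. Finally, set $\mu(s)=\mu_j$ between nodes $j$ and $j+1$, where $E$ varies by at most $\Delta/16$.
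\end{proof}

\section{Proofs of the lower bounds}\label{app:lower}

If two loops have Berry phases more than $2\eps$ apart, a successful algorithm distinguishes them. Its classical records on the two loops must then differ by at least $1/3$ in total variation.

\subsection{Total time}

\begin{proof}[Proof of Theorem~\ref{thm:lowtotal}]
For a unit vector $\mathbf a$, let $R(s)=e^{-i\pi ds\,\mathbf a\cdot\boldsymbol\sigma}$, where $\boldsymbol\sigma$ denotes the Pauli matrices. Put $H_{\mathbf a}(s)=-\frac\Delta2R(s)\sigma_zR(s)^\dagger$. This is a trigonometric loop of degree $d$ and gap $\Delta$, with $\|\dot H\|\le\pi d\Delta$ and $\|\ddot H\|\le2\pi^2d^2\Delta$. It meets all the stated promises. In the parallel gauge, its ground state is $e^{i\pi ds\,a_z}R(s)\ket0$. So $\psi(0)=\ket0$ for every $\mathbf a$, and $\theta_B=\pi d(1+a_z)$.

Compare $\mathbf a=(1,0,0)$ with $\mathbf a=(\cos\beta,0,\sin\beta)$, where $\sin\beta=3\eps/(\pi d)$ and hence $\beta\le3\eps/(2d)$. The Berry phases differ by $3\eps$, while the Hamiltonians differ by at most $\beta\Delta$ at every $s$.

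A run of cost $t\le\tau$ yields purified final states at distance at most $\beta\Delta t$. Their overlap is at least $1-\beta^2\Delta^2\tau t/2$, and so is the fidelity $\sum_o\sqrt{p(o)p'(o)}$ of the two outcome laws. Condition on the first outcome and use $(1-x)(1-y)\ge1-x-y$ inductively. The fidelity of the full records is then at least $1-\beta^2\Delta^2\tau T/2$, also for adaptive algorithms.

Total variation $1/3$ requires fidelity at most $\sqrt{8/9}<17/18$. Therefore $\tau T\ge1/(9\beta^2\Delta^2)$, which gives the first claim. The second follows from $\tau\le T$.
\end{proof}

\subsection{Coherent time}

\begin{proof}[Proof of Theorem~\ref{thm:lowdepth}]
As in no-fast-forwarding bounds~\cite{BCCKS14}, we place the answer at the far end of a chain. We hide the sites in random directions, so that progress cannot be stored between runs.

We first construct loops $h^\pm(s)$ on sites $e_j$, each of which has a depth $|j|$, with $e_0$ the only site of depth zero. They will have the following properties.
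\begin{enumerate}
\item They couple only sites whose depths differ by at most one, and their compressions to the sites of depth below $r$ agree.
\item Their norm is at most $J=8\Delta$, their ground energy is at most $-\Delta$, and their gap is at least $\Delta$. The ground state at $s=0$ is $e_0$.
\item $\dot h^\pm$ has norm at most $\Lambda\Delta$ and weight at most $\Lambda$.
\item Their Berry phases are more than $2\eps$ apart.
\end{enumerate}

\emph{The case $r=\lfloor\Lambda/8\rfloor$.} Take a ring of $2r$ sites, with depth the distance from $e_0$. Interpolate linearly, in $4r$ equal pieces, through the matrices $-2\Delta\ket w\!\bra w$, where $w$ runs around the ring through $e_0$, $(e_0+e_1)/\sqrt2$, $e_1$, and so on. For $h^\pm$, use $(e_{r-1}\pm e_r)/\sqrt2$ on the bond $(r-1,r)$.

Consecutive vectors have overlap of modulus $1/\sqrt2$. The gap is therefore at least $\sqrt2\Delta$, and the ground energy is below $-\Delta$. The derivative has norm at most $8r\Delta$ and weight at most $8r$. Parallel transport takes each vector to the next one, with the sign that makes their overlap positive. The Berry phases are thus $0$ and $\pi$.

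\emph{The case $r=\lfloor\log_8(1/\eps)\rfloor-2$.} Take sites $0,\dots,r+1$ with $|j|=j$. Put $\zeta(s)=(e^{2\pi is}-1)/4=\frac i2e^{i\pi s}\sin\pi s$ and
\[
h^\pm=4\Delta A^\dagger A-\Delta,\qquad (A\phi)_j=\phi_j-\zeta_j\phi_{j-1}\quad(1\le j\le r+1).
\]
All $\zeta_j$ equal $\zeta$, except that $\zeta_{r+1}=0$ for $h^-$. The $r+1$ singular values of $A$ lie in $[1/2,3/2]$. So the ground energy is $-\Delta$, and the other eigenvalues lie in $[0,8\Delta]$. The loops have degree one, so $\dot h^\pm$ has weight at most $2\pi$ and norm at most $16\pi\Delta\le\Lambda\Delta$.

The ground state is proportional to $\sum_{j\le m}\zeta^je_j$, with $m=r+1$ for $h^+$ and $m=r$ for $h^-$. Its Berry phase is $-\pi\int_0^1\bar\jmath_m\,ds$, where
\[
\bar\jmath_m=\frac{\sum_{j\le m}jx^j}{\sum_{j\le m}x^j},\qquad x=|\zeta|^2\le\frac14 .
\]
We have $\bar\jmath_{r+1}-\bar\jmath_r=x^{r+1}(r+1-\bar\jmath_r)/\sum_{j\le r+1}x^j\ge\frac34x^{r+1}$ and $\bar\jmath_{r+1}\le1/3$. Also $x\ge1/8$ for $s\in[1/4,3/4]$. The phases therefore differ by at least $8^{-(r+1)}\ge8\eps$ and by at most $\pi/3$.

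\emph{Hiding the sites.} Give each site its own block $\mathbb C^D$. Fix a unit vector $v_0$ in block $0$, and draw independent uniform unit vectors $v_j$ in the other blocks. Let $Ve_j=v_j$ and $H^\pm=Vh^\pm V^\dagger$. The embedding adds only the eigenvalue zero, so the gap bound and the Berry phases are unchanged. The initial ground state is the known vector $v_0$.

Fix the circuit of one run, and let $f(v)$ be the distance between its purified final states for $H^+$ and $H^-$. Expand these states in a Dyson series in the queries. After query time $t$, the term $\Phi_k(t)$ of order $k$ has norm at most $(Jt)^k/k!$. By unitarity, the remainder after order $r-1$ has norm at most $(J\tau)^r/r!$.

Let $H_k$ be $H^\pm$ compressed to depths at most $k$. Define $\tilde\Phi_k$ by the same recursion as $\Phi_k$, but with $H_k$ in the $k$th step. By property 1, $\tilde\Phi_k$ is the same for both signs when $k<r$. Also, $H^\pm-H_k=(H^\pm-H_k)\Pi_k$, where $\Pi_k=\sum_{|j|\ge k}\ket{v_j}\!\bra{v_j}$.

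For $k\ge1$, the projector $\Pi_k$ is independent of $\tilde\Phi_{k-1}$, and $\E\Pi_k\le1/D$. Hence $\delta_k(t)=\E\|\Phi_k(t)-\tilde\Phi_k(t)\|$ satisfies $\delta_0=0$ and
\[
\delta_k(t)\le\int_0^t\Bigl[J\delta_{k-1}(t')+\frac{2J}{\sqrt D}\frac{(Jt')^{k-1}}{(k-1)!}\Bigr]dt' .
\]
By induction, $\delta_k(t)\le2kD^{-1/2}(Jt)^k/k!$. Summing over $k$ and both signs,
\[
\E f\le\frac{2(J\tau)^r}{r!}+\frac{4J\tau e^{J\tau}}{\sqrt D}.
\]

\emph{Adaptivity.} We use the following concentration bound~\cite{Meckes}. Let a function of independent Haar unitaries in $U(D)$ be $\kappa$-Lipschitz for the $\ell^2$ sum of the Hilbert--Schmidt metrics. Then it exceeds its mean by $\eta$ with probability at most $e^{-cD\eta^2/\kappa^2}$, for an absolute constant $c>0$.

Regard each $v_j$ as a column of a Haar unitary. Changing $v$ to $v'$ changes $H^\pm$ by at most $2J\max_j\|v_j-v_j'\|$, so $f$ is $4J\tau$-Lipschitz. The record has $o(D)$ bits, so the algorithm can execute only $2^{o(D)}$ different circuits. Fix $\eta>0$. For large $D$, a union bound gives a single choice of $v$ for which every such circuit has $f\le2(J\tau)^r/r!+2\eta$.

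For this choice, the two records differ by at most $N\bigl(2(J\tau)^r/r!+2\eta\bigr)$ in total variation. This must be at least $1/3$. Letting $\eta\to0$ and using $r!\ge(r/e)^r$ proves the bound on $N$. Finally, $r=\Theta(\Lambda+\log(1/\eps))$. If $N\le(\Lambda/\eps)^{O(1)}$, then $(6N)^{1/r}=O(1)$, and so $\tau=\Omega(r/\Delta)$.
\end{proof}

\end{document}
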